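\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\def\eq#1{(\ref{eq:#1})}
\def\d{\partial}
\def\A{\mathcal{A}}
\def\V{\mathcal{V}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
\vskip 1cm
{\large\bf Real Tachyon Vacua and Ramond-Ramond Charge}\\
\vskip .2cm
{\large\bf in Berkovits' Open Superstring Field Theory}\\
\vskip 2cm
{\bf Abstract}
\end{center}

We give closed form tachyon vacuum solutions of Berkovits' open superstring
field theory which satisfy the reality condition. On a non-BPS D-brane we find
one for every integer $n$, each with the energy required by Sen's conjecture.
Their coupling to a constant Ramond-Ramond field strength is exactly
$n+\frac12$ in units of BPS D-brane charge, and it cannot change along a
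continuous family of tachyon vacua. This confirms Erler's conjecture that the
tachyon vacuum gauge orbit is disconnected, and shows that it has infinitely
many components rather than two. We also prove an index formula which quantizes
the coupling for every tachyon vacuum in the $K,B,c,\gamma,\gamma^{-1}$
subalgebra. On stacks of branes we find nontrivial cycles of the gauge orbit in
every even dimension, as expected from $K$-theory.

\end{titlepage}

\tableofcontents

\section{Introduction}

Tachyon condensation in superstring theory should account both for the tension
of unstable D-branes and for the charge of stable ones \cite{SenRev}. In open
string field theory the tension is understood. Building on the bosonic
solutions \cite{Schnabl,simple}, Erler \cite{Erler} found a tachyon vacuum of
Berkovits' theory \cite{Berkovits} on a non-BPS D-brane and showed that its
energy cancels the tension.

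Two problems were left open in \cite{Erler}. First, the solution violates the
reality condition, and a real version could only be defined formally. The lack
of a controlled real solution was later noted in \cite{EM}. Real tachyon vacua
are known for the cubic theories \cite{simple,Jokel,Arroyo}, and real marginal
solutions for the Berkovits theory \cite{supermarg,OkawaReal}, but to our
knowledge no explicit real Berkovits tachyon vacuum has appeared. Second, Erler
conjectured that the vacua with opposite signs of the tachyon lie in different
components of the gauge orbit, which would explain why the kink is stable. His
evidence came from a one-parameter slice of the orbit, and no relation to
Ramond-Ramond (RR) flux was derived. The origin of RR charge is described as an
open problem in the review \cite{MacRev}, and again recently in \cite{BEF}.

Here we address both problems. Our results are:
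\begin{enumerate}
\item A real tachyon vacuum in closed form, \eq{real}, and an infinite sequence
$g^{(n)}$ of real tachyon vacua built from it, all with the correct energy.
\item The exact value $W=n+\frac12$ of the RR coupling of $g^{(n)}$. Since $W$
is locally constant on tachyon vacua, the $g^{(n)}$ lie in distinct components
of the gauge orbit. Neighboring values differ by the charge of one BPS D-brane,
whose normalization we fix independently.
\item A winding number formula for $W$, valid for every tachyon vacuum in the
$K,B,c,\gamma,\gamma^{-1}$ subalgebra on $N$ branes. It gives
$W\in\frac N2+\mathbb{Z}$.
\item Nontrivial cycles of the gauge orbit in every even dimension, detected by
the Chern character.
\end{enumerate}
The topological statements in 2 and 4 are proved outright in the subalgebra.
The same proofs work in any larger algebra where the RR coupling has its
standard properties and is independent of the choice of Wess-Zumino
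interpolation. We make this precise in section \ref{sec:charge}.

Several ingredients come from earlier work. The observable $W$ is the Ellwood
invariant of the Berkovits theory \cite{Michishita,Ellwood,Erler}, with a
particular vertex operator. That a non-BPS D-brane is a sphaleron between
topologically distinct vacua was proposed by Harvey, Ho\v{r}ava and Kraus
\cite{HHK}, following the $K$-theory classification \cite{WittenK,Horava}. The
coupling of the tachyon to RR fields is known from disk amplitudes \cite{BCR}
and from boundary string field theory \cite{KMM,KL,TTU}, where it localizes on
worldsheet zero modes. Winding numbers in the variable $K$ have appeared for
bosonic multibrane solutions \cite{MS,HK}.

Sections \ref{sec:Berk} and \ref{sec:alg} fix conventions and introduce a
quotient of the subalgebra. Sections \ref{sec:sol}--\ref{sec:energy} present
the solutions and verify their equations of motion, reality and energy. Section
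\ref{sec:RR} computes $W$, and section \ref{sec:charge} draws the topological
consequences. Correlators and the unit of charge are worked out in the
appendices.

\section{Berkovits' Superstring Field Theory}
\label{sec:Berk}

We use the conventions of \cite{Erler}, with $\alpha'=1$, unit coupling and a
toroidal worldvolume of unit volume. The background is a stack of $N$ non-BPS
D$p$-branes. The field is a group element $g=e^\Phi$ of ghost and picture
number zero in the large Hilbert space, and like \cite{Erler} we work directly
with $g$. Internal Chan-Paton factors \cite{BSZ} are implicit, so that $Q$,
$\eta$ and the bracket $[\,,]$ are graded by ghost number. A field killed by
$\eta$ is called small.

For an interpolation $g(t)$ from $1$ to $g$, put $\Psi_t=g(t)^{-1}\d_tg(t)$ and
$\Psi_Q=g(t)^{-1}Qg(t)$. The action is \cite{BOZ}
\begin{equation}
S=-\int_0^1dt\,\Tr[(\eta\Psi_t)\Psi_Q].\label{eq:action}
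\end{equation}
The equations of motion say that $\Psi\equiv g^{-1}Qg$ is small. Gauge
transformations multiply $g$ on the left by $Q$-closed elements and on the
right by small ones. The reality condition is
\begin{equation}
g^\ddag=g^{-1},\label{eq:reality}
\end{equation}
where $\ddag$ is antilinear and $(XY)^\ddag=Y^\ddag X^\ddag$.

By a {\it tachyon vacuum} we mean a solution which has a small homotopy field:
\begin{equation}
Q_\Psi A=1,\qquad \eta A=0,\qquad Q_\Psi\equiv Q+[\Psi,\cdot\,].
\end{equation}
This property is gauge invariant. In a family of tachyon vacua, $g$ and $A$ are
taken to be piecewise smooth in the parameters.

Let $\V$ be the vertex operator, in the $(-\frac12,-\frac12)$ picture, of a
constant RR field strength $F_{p+1}$ along the worldvolume. It is a weight zero
primary annihilated by $Q,\eta,b_0$ and $\bar b_0$. The trace with $\V$ at the
midpoint is supported at ghost number zero and has the usual properties:
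\begin{equation}
\Tr_\V\big[[X,Y]\big]=0,\qquad \Tr_\V[QX]=0,\qquad
\Tr_\V[X]=0\ \ \text{for small }X.\label{eq:axioms}
\end{equation}
The coupling of the string field to $F_{p+1}$ is
\begin{equation}
W(g)=\int_0^1dt\,\Tr_\V[\Psi_t],\label{eq:W}
\end{equation}
which equals $\Tr_\V[\Phi]$ when $g(t)=e^{t\Phi}$. We normalize $\V$ as
follows. A position dependent source couples as $\int w(x)F_{p+1}$, and a BPS
D$(p-1)$-brane must correspond to a unit step in $w$.

\section{Algebra}
\label{sec:alg}

The generators $K,B,c,\gamma,\gamma^{-1}$ are defined in \cite{Erler}. Wedge
states are $\Omega^L=e^{-LK}$, and $\d=[K,\cdot\,]$. We have $B^2=c^2=0$,
$[B,c]=1$ and $[K,B]=0$. Because of the internal Chan-Paton factors, $\gamma$
anticommutes with $B$, $c$ and $\d c$. The BRST variations are
\begin{equation}
QB=K,\qquad Qc=c\d c-\gamma^2,\qquad Q\gamma=c\d\gamma-\tfrac12\d c\,\gamma.
\end{equation}
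The composite fields $\zeta=\gamma^{-1}c$ and $V=\frac12\gamma^{-1}\d c$ obey
\begin{equation}
Q\zeta=cV+\gamma,\quad [B,Q\zeta]=V,\quad [B,V]=0,\quad
\zeta^2=\zeta c=0,\quad \zeta Q\zeta=-c.\label{eq:ids}
\end{equation}
The fields $K,B,c,V$ and $Q\zeta$ are real, while $\zeta^\ddag=-\zeta$.

Let $\A$ be the algebra of $N\times N$ matrices whose entries are
superpositions of wedge states with insertions of the generators, with weights
that fall exponentially at large width. We allow infinite sums in which the
number of $\d c$ insertions grows, such as the expansion of $e^{-L(K+V)}$ in
powers of $V$. By $bc$ ghost number conservation these sums terminate in any
correlator.

Our main tool is the {\it reduced algebra}, obtained by imposing
\begin{equation}
\d\gamma\simeq0,\qquad \d^2c\simeq0.\label{eq:ideal}
\end{equation}
We write $\simeq$ for equality in this quotient. The ideal is preserved by $Q$,
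since every term of $\d Q\gamma$ and $\d^2Qc$ lies in it. In the quotient
$\d c$ is graded central, and
\begin{equation}
k\equiv K-\d c\,B
\end{equation}
commutes with everything. As in the $2\times2$ representation of \cite{Erler},
the fields
\begin{equation}
e_{11}=Bc,\qquad e_{12}=\gamma B,\qquad e_{21}=-\zeta,\qquad e_{22}=cB
\end{equation}
multiply as matrix units. Define
\begin{equation}
\sigma=e_{11}-e_{22},\qquad \hat\gamma=\gamma\sigma,\qquad v=-V\sigma.
\end{equation}
Both $\hat\gamma$ and $v$ commute with the $e_{ij}$. Also
$\hat\gamma v=-v\hat\gamma$ and $v^2=0$. The generators become
\begin{equation}
K=k+2ve_{12},\quad B=\hat\gamma^{-1}e_{12},\quad c=\hat\gamma e_{21},\quad
\gamma=\hat\gamma\sigma,\quad \d c=-2\hat\gamma v.\label{eq:dict}
\end{equation}
A field of ghost number $\ell$ therefore reduces to
\begin{equation}
X\simeq\hat\gamma^\ell\big(X_0(k)+vX_1(k)\big),
\end{equation}
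where $X_0$ and $X_1$ are $2N\times2N$ matrices of smooth functions of
$k\geq0$.

The BRST operator reduces to
\begin{equation}
QX\simeq[\hat\gamma m,X]+\d c\,DX,\qquad
m=\begin{pmatrix}0&-1\\k&0\end{pmatrix}.\label{eq:Qred}
\end{equation}
Here $D$ is the derivation that assigns dimensions $1,1,-1,-\frac12,0$ to
$k,B,c,\gamma,\d c$. Both sides are derivations, and using
$\hat\gamma m=ck-\gamma^2B$ one checks that they agree on these five fields. On
matrices, $DX_0=k\d_kX_0+\frac14[\sigma,X_0]$. At ghost number zero we obtain
\begin{equation}
QX\simeq\hat\gamma\Big(mX_0-X_0m+v\big(mX_1+X_1m-2DX_0\big)\Big).\label{eq:Q0}
\end{equation}

We adopt the regularity condition of \cite{Erler,IdSing}: the fields $g-1$ and
$g^{-1}-1$ must have negative level in the dual $\mathcal{L}^-$ expansion. For
such a field $X$, with $\Delta={\rm diag}(k^{1/4},k^{-1/4})$, there is an
$\epsilon>0$ such that
\begin{equation}
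\Delta X_0\Delta^{-1}=O(k^{-\epsilon}),\qquad
\Delta X_1\Delta^{-1}=O(k^{-1/2-\epsilon})\qquad(k\to\infty).\label{eq:reg}
\end{equation}
In families we require these bounds uniformly, and also for derivatives with
respect to the parameters.

\section{Solution}
\label{sec:sol}

Let $q$ be a Hermitian $N\times N$ matrix with $q^2=1$, so that $q=\pm1$ on a
single brane. The real tachyon vacuum is
\begin{equation}
g(q)=(1+q\zeta)\,\frac1{\sqrt{1+K+qV}}\,\big(1+K+q\,Q\zeta\,B\big)\,
\frac1{\sqrt{1+K}}.\label{eq:real}
\end{equation}
The associated cubic solution is independent of $q$:
\begin{equation}
\Psi=\frac1{\sqrt{1+K}}\big(c+Q(Bc)\big)\frac1{\sqrt{1+K}}.\label{eq:Psi}
\end{equation}
It is the real form of the simple solution of \cite{simple}. On a single brane
write $g_\pm=g(\pm1)$ and $\Lambda=g_+g_-^{-1}$. The infinite sequence of real
solutions is
\begin{equation}
g^{(n)}=\Lambda^ng_+,\qquad n\in\mathbb{Z}.\label{eq:tower}
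\end{equation}
It includes $g^{(0)}=g_+$ and $g^{(-1)}=g_-$.

To compare with \cite{Erler}, abbreviate
\begin{equation}
H=1+K,\qquad J=1+K+qV,\qquad M=H+q\,Q\zeta\,B,
\end{equation}
and consider the family
\begin{equation}
G_r=(1+q\zeta)J^{-r}MH^{r-1},\qquad 0\leq r\leq\tfrac12.\label{eq:Gr}
\end{equation}
Then $G_{1/2}=g(q)$, while $G_0$ is Erler's solution. The formal recipe of
\cite{supermarg,Erler} for a real solution is
$(\tilde g\tilde g^\ddag)^{-1/2}\tilde g$, with
$\tilde g=H^{-1/2}G_0H^{1/2}$. Our solution results from the different choice
$\tilde g=G_0H^{1/2}$. Now $\tilde g\tilde g^\ddag$ is conjugate to $J$ by
$1+q\zeta$, and its inverse square root is an ordinary Schwinger integral.

Let us check that \eq{real} is a finite state. Represent $J^{-r}$ and $H^{r-1}$
by Schwinger integrals with widths $sL$ and $(1-s)L$. The measure is
$dL\,d\mu_r(s)$, where
\begin{equation}
d\mu_r(s)=\frac{\sin\pi r}{\pi}\,s^{r-1}(1-s)^{-r}ds
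\end{equation}
has unit mass on $[0,1]$. The insertion of $H$ in $M$ can be removed using
\begin{equation}
-\d_L\big(e^{-sLJ}e^{-(1-s)LH}\big)=e^{-sLJ}(H+sqV)e^{-(1-s)LH}.
\end{equation}
This leaves
\begin{equation}
G_r=(1+q\zeta)\left[1+q\int d\mu_r(s)\int_0^\infty\!dL\,e^{-L}\,
e^{-sL(K+qV)}\big(Q\zeta\,B-sV\big)\Omega^{(1-s)L}\right].\label{eq:int}
\end{equation}
Against a Fock space state only finitely many $V$ insertions contribute. Their
collisions are nonsingular, and the correlators grow at most as a power of $L$.
So every Fock space coefficient is an absolutely convergent integral. Formula
\eq{int} also shows that $G_r-1$ has level $-\frac12$. As $r\to0$ the measure
$\mu_r$ concentrates at $s=0$, and we recover $G_0$.

\section{Equations of Motion and Reality}
\label{sec:EOM}

We start with reality. Put $P=q\,Q\zeta\,B$, so that $P^\ddag=qB\,Q\zeta$. By
\eq{ids},
\begin{equation}
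J=H+P+P^\ddag,\qquad M=H+P=J-P^\ddag.
\end{equation}
Since $B$ commutes with $H$ and $J$ and squares to zero,
$PH^{-1}P^\ddag=PJ^{-1}P^\ddag=0$. Hence
\begin{align}
MH^{-1}M^\ddag&=(H+P)H^{-1}(H+P^\ddag)=J,\nonumber\\
M^\ddag J^{-1}M&=(J-P)J^{-1}(J-P^\ddag)=H.
\end{align}
It follows that $G_r$ has the two-sided inverse
\begin{equation}
G_r^{-1}=H^{-r}M^\ddag J^{r-1}(1-q\zeta).
\end{equation}
At $r=\frac12$ the right hand side is $G_{1/2}^\ddag$, which proves
\eq{reality}.

For the equations of motion we use the result of \cite{Erler}, applied to each
eigenspace of $q$:
\begin{equation}
G_0^{-1}QG_0=\Psi_0\equiv\big(c+Q(Bc)\big)H^{-1},\qquad
Q_{\Psi_0}(BH^{-1})=1.
\end{equation}
By \eq{ids}, the flat connection $\Xi=(1-q\zeta)\,Q(1+q\zeta)$ equals
$c+q\,Q\zeta$. Therefore $Q_\Xi B=J$, or equivalently
\begin{equation}
\hat J\equiv(1+q\zeta)J(1-q\zeta)=Q\big((1+q\zeta)B(1-q\zeta)\big).
\end{equation}
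Thus $\hat J$ is $Q$-closed, and so are $e^{-L\hat J}$ and $\hat J^{-r}$. Since
$G_r=\hat J^{-r}G_0H^r$, we find
\begin{equation}
G_r^{-1}QG_r=H^{-r}\Psi_0H^r.\label{eq:Psir}
\end{equation}
This is small and has the homotopy field $BH^{-1}$. So every $G_r$ is a tachyon
vacuum, and $r=\frac12$ gives \eq{Psi}.

Finally, $g_+$ and $g_-$ are real and share the same $\Psi$. Thus
$\Lambda^\ddag=\Lambda^{-1}$ and $Q\Lambda=0$, and every $g^{(n)}$ is a real
tachyon vacuum in the gauge orbit of $g_+$.

\section{Energy}
\label{sec:energy}

We evaluate \eq{action} on a path with two legs. The first is the straight line
from $1$ to $G_0$. It contributes $\frac1{2\pi^2}$ per brane for either sign of
$q$ \cite{Erler}. The second leg is the family $G_r$. There $\Psi_Q$ is given by
\eq{Psir}, which is small, so the integrand is the trace of an $\eta$-exact
state and vanishes. No singular collision with $\eta\gamma^{-1}$ can occur,
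because \eq{Psir} contains no $\gamma^{-1}$. The energy of \eq{real} is
therefore
\begin{equation}
E=-S=-\frac N{2\pi^2},
\end{equation}
which is minus the tension of the branes.

Now take $N=1$ and join these paths into a path $\Gamma(t)$ that runs from $g_-$
through $1$ to $g_+$. The total action along $\Gamma$ is zero. The path
$\Lambda^n\Gamma(t)$ runs from $g^{(n-1)}$ to $g^{(n)}$. Since $\Lambda$ is
$Q$-closed and independent of $t$, this path has the same $\Psi_t$ and $\Psi_Q$
as $\Gamma$. Hence every $g^{(n)}$ has energy $-\frac1{2\pi^2}$.

\section{Ramond-Ramond Coupling}
\label{sec:RR}

In appendix \ref{app:corr} we show that $\Tr_\V$ vanishes on the ideal
\eq{ideal}. For $X\in\A$ of ghost number zero satisfying \eq{reg}, it is given
by
\begin{equation}
\Tr_\V[X]=\frac1\pi\int_0^\infty du\,\tr X_1(u^2),\label{eq:trace}
\end{equation}
where $k=u^2$ and $\tr$ is the matrix trace. The factor $\frac1\pi$ is derived
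in appendix \ref{app:norm} from an on-shell amplitude, without reference to the
tachyon vacuum.

Consider any family of group elements in $\A$, and let $\omega=g^{-1}dg$, where
$d$ acts on the parameters. Write $g\simeq g_0(1+vy)$ and
$\omega_0=g_0^{-1}dg_0$. Then $\omega\simeq\omega_0+v(dy+[\omega_0,y])$. Using
$d(\omega_0^2)=0$ and cyclicity, we get
\begin{equation}
\Tr_\V[\omega^{2j+1}]=d\left(\frac{2j+1}\pi\int_0^\infty du\,
\tr\big(y\,\omega_0^{2j}\big)\right).\label{eq:exact}
\end{equation}
The case $j=0$ evaluates \eq{W} for every interpolation in $\A$:
\begin{equation}
W(g)=\frac1\pi\int_0^\infty du\,\tr y(u^2).\label{eq:Wy}
\end{equation}

The quantity $\tr y$ is the coefficient of $v$ in $\log\det g$, so it is additive
over products. The factor $1+q\zeta$ contains no $v$. Powers of $H$ and $J$ do
not contribute either, because the coefficients of $v$ in
\begin{equation}
H=1+k+2ve_{12},\qquad J=1+k+v(2e_{12}-q\sigma)
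\end{equation}
are traceless. The remaining factor in \eq{Gr} is
\begin{equation}
MH^{-1}\simeq\begin{pmatrix}1&\frac q{1+k}\\[3pt]0&1+\frac{qv}{1+k}\end{pmatrix}.
\label{eq:MH}
\end{equation}
Hence, for all $r$,
\begin{equation}
W(G_r)=\frac1\pi\int_0^\infty du\,\frac{\tr q}{1+u^2}=\frac12\tr q.
\end{equation}
On a single brane this gives
\begin{equation}
W(g_\pm)=\pm\tfrac12,\qquad W(\Lambda)=1,\qquad W(g^{(n)})=n+\tfrac12.
\label{eq:values}
\end{equation}

We can check the result without the matrix representation. For any real number
$q\neq0$, section 7 of \cite{Erler} gives the Lie algebra element of a tachyon
vacuum as
\begin{equation}
\Phi=q\zeta+\int_0^1dt\,\big((q^2t-1)c+q\,Q\zeta\big)\frac B{\rho+K+qtV}
(1-qt\zeta),\qquad \rho=1-t+q^2t^2.
\end{equation}
The first term has zero trace by \eq{kappa}. In the second, move $1-qt\zeta$ to
the front. This changes the first bracket to $\dot\rho\,c+q\,Q\zeta$. Only
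terms with one $V$ survive, and \eq{cBV} gives
\begin{equation}
\Tr_\V[\Phi]=\int_0^1dt\left(\frac q{2\rho^{1/2}}
-\frac{qt\dot\rho}{4\rho^{3/2}}\right)
=\left.\frac{qt}{2\sqrt\rho}\right|_0^1=\frac q{2|q|}.\label{eq:check}
\end{equation}

Note that $W$ is not a function of $\Psi$, which is the same for all $g^{(n)}$.
The argument of \cite{Erler} relating \eq{W} to an invariant of $\Psi$ needs an
admissible midpoint insertion $\V'$ with $Q\V'=\V$, and our result shows that
none exists.\footnote{The usual candidate involves the RR potential, which for
constant $F_{p+1}$ is not defined on the torus. Another candidate is the product
of $\V$ with $c\xi\d\xi e^{-2\phi}$. It is not annihilated by $b_0-\bar b_0$,
so in its presence the $B$ contour cannot be translated freely.} This is why
the charge cannot be seen in the cubic solution.

\section{D-brane Charge}
\label{sec:charge}

There is no accepted definition of the complete star algebra, so we must say
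which deformations of the solutions are allowed. We allow any algebra
containing $\A$ with two properties:
\begin{itemize}
\item[(i)] The relations \eq{axioms} hold.
\item[(ii)] The closed forms $\Tr_\V[\omega^{2j+1}]$ integrate to zero on cycles
of group elements.
\end{itemize}
For $j=0$, property (ii) says that $W$ does not depend on the interpolation, as
is assumed for the action in \cite{Erler}. In $\A$ it holds for all $j$ by
\eq{exact}. It is automatic for cycles parameterized by the Lie algebra element
$\Phi$, since these contract linearly. It also holds on any cycle where
$g^{-1}\eta g$ is finite, because a midpoint insertion of $\xi\V$ gives the
primitive $\pm(2j+1)\Tr_{\xi\V}[g^{-1}\eta g\,\omega^{2j}]$.

\subsection*{Components of the gauge orbit}

We claim that $W$ is constant on any connected family of tachyon vacua.
Differentiating $\Psi=g^{-1}Qg$ gives $d\Psi=Q_\Psi\omega$, and so
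$Q_\Psi d\Psi=0$. The one-form $\nu=A\,d\Psi$ then satisfies
\begin{equation}
\eta\nu=0,\qquad Q_\Psi\nu=d\Psi=Q_\Psi\omega.\label{eq:nu}
\end{equation}
Any $Q_\Psi$-closed field $X$ equals $Q_\Psi(AX)$, so by \eq{axioms} its trace
vanishes. Thus $\Tr_\V[\omega-\nu]=0$. Also $\Tr_\V[\nu]=0$ because $\nu$ is
small. Therefore $dW=\Tr_\V[\omega]=0$.

By \eq{values}, {\it no two of the solutions $g^{(n)}$ can be joined by a path
of tachyon vacua}, real or not. No nonzero power of $\Lambda$ is connected to
the identity in the gauge group. The same argument separates Erler's solutions
with opposite signs of $q$, by \eq{check}. This is the statement conjectured in
section 8 of \cite{Erler}.

The value of $W$ also fixes the charge of a kink. Suppose a solution tends to
$g^{(n_\pm)}$ as $x\to\pm\infty$. Its RR coupling is $\int w(x)F_{p+1}$, with
$w\to n_\pm+\frac12$. Integrating by parts, the coupling to the potential $C_p$
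has total strength $\int dw=n_+-n_-$. A kink from $g_-$ to $g_+$ therefore
carries exactly the charge of one BPS D$(p-1)$-brane. The perturbative vacuum
has $W=0$ and sits halfway between the two, as a sphaleron should \cite{HHK}.

\subsection*{Quantization}

Let $g$ be any tachyon vacuum with $g,g^{-1},A\in\A$. Denote the first block
column of $g_0$ by $f=\binom ab$, where $a(k)$ and $b(k)$ are $N\times N$
matrices. Put $z_\pm=ua\pm ib$. We claim that $z_\pm$ are invertible for all
$u\geq0$, and that
\begin{equation}
W(g)=\frac1{2\pi i}\int_0^\infty du\,\d_u\log\det\Theta,\qquad
\Theta\equiv z_+z_-^{-1}.\label{eq:index}
\end{equation}
Clearly $\Theta(0)=-1$, and \eq{reg} gives $\Theta(\infty)=1$. So \eq{index}
implies
\begin{equation}
W\in\tfrac N2+\mathbb{Z}.
\end{equation}
For \eq{real} we have $a=1$ and $b=-q$. Then $\Theta=\frac{u-iq}{u+iq}$, and we
recover $W=\frac12\tr q$.

To prove the claim, let $\tilde m=g_0^{-1}mg_0$. From \eq{Q0},
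\begin{equation}
\Psi\simeq\hat\gamma(\tilde m-m+v\psi),\qquad
\psi=\tilde my+y\tilde m-2g_0^{-1}Dg_0.
\end{equation}
First we use the equations of motion. For any $L>0$ and any Chan-Paton matrix
$\lambda$, the field $\Psi B\Omega^L\lambda$ is small and has zero trace. By
\eq{dict} and \eq{trace}, the Laplace transform of $k^{-1/2}\psi_{21}$ vanishes.
So $\psi_{21}=0$, which reads
\begin{equation}
\tilde m_{21}y_{11}+y_{22}\tilde m_{21}+\tilde m_{22}y_{21}+y_{21}\tilde m_{11}
=2(g_0^{-1}Dg_0)_{21}.\label{eq:21}
\end{equation}

Next we use the homotopy field. The fields $A\,\d c\,e_{ij}\Omega^L\lambda$ are
small for $ij\neq21$. The same reasoning shows that only the $12$ block of $A_0$
can be nonzero. At order $v^0$ the equation $Q_\Psi A=1$ is
$\tilde mA_0+A_0\tilde m=1$, and its $11$ block is $(A_0)_{12}\tilde m_{21}=1$.
So $\tilde m_{21}$ is invertible for all $k\geq0$. The matrix $(f,mf)$ is then
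invertible too, since
\begin{equation}
g_0^{-1}(f,mf)=\begin{pmatrix}1&\tilde m_{11}\\0&\tilde m_{21}\end{pmatrix}.
\label{eq:frame}
\end{equation}
The rows $(u,\pm i)$ are left eigenvectors of $m$ with eigenvalues $\pm iu$, so
\begin{equation}
(u,\pm i)(f,mf)=(z_\pm,\pm iuz_\pm).
\end{equation}
The left hand side has rank $N$. Hence $z_\pm$ are invertible.

Now expand the first block column of $Dg_0$ as
\begin{equation}
\binom{k\d_ka}{k\d_kb-\frac12b}=fR_1+mfR_2.\label{eq:R}
\end{equation}
By \eq{frame}, the right hand side of \eq{21} is $2\tilde m_{21}R_2$. Multiply
\eq{21} by $\tilde m_{21}^{-1}$ and take the trace. The terms containing $y_{21}$
cancel, because $\tilde m^2=-k$ implies
$\tilde m_{21}\tilde m_{11}+\tilde m_{22}\tilde m_{21}=0$. What remains is
$\tr y=2\tr R_2$. Finally, multiplying \eq{R} by $(u,\pm i)$ gives
\begin{equation}
\tfrac12(u\d_u-1)z_\pm=z_\pm(R_1\pm iuR_2).
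\end{equation}
Solving for $R_2$,
\begin{equation}
\tr y=\frac1{2i}\tr\big(z_+^{-1}\d_uz_+-z_-^{-1}\d_uz_-\big).
\end{equation}
Substituting into \eq{Wy} proves \eq{index}.

Two further statements of \cite{Erler} follow for the whole subalgebra. A purely
GSO($+$) field has $b=0$, so $z_\pm(0)$ would vanish. Thus $\A$ contains no
GSO($+$) tachyon vacuum. The second statement concerns the brane-antibrane pair.
There $N=2$, $a$ is diagonal and $b$ is off-diagonal. With
$\tau_3={\rm diag}(1,-1)$ we have $\tau_3z_\pm\tau_3=z_\mp$, so $\Theta\tau_3$
squares to one. Its $+1$ eigenline traces a path between the poles of
$\mathbb{CP}^1$. A loop of tachyon vacua therefore defines a map
$S^2\to\mathbb{CP}^1$. For the circle of off-diagonal $q$, the paths are the
meridians and the map has degree $\pm1$. So this loop, which should carry the
vortex charge, cannot be contracted through tachyon vacua in $\A$.

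\subsection*{Higher codimension}

We return to non-BPS branes and to any algebra satisfying (i) and (ii). Let $q$
vary over a closed oriented manifold $\Sigma$ of dimension $2j\geq2$, and let
$\Pi=\frac12(1+q)$. We claim that if
\begin{equation}
\int_\Sigma\tr\big(\Pi(d\Pi)^{2j}\big)\neq0,\label{eq:ch}
\end{equation}
then the cycle $g(q)$ does not bound any chain of tachyon vacua. Up to
normalization, \eq{ch} is the Chern character of the bundle defined by $\Pi$. It
is nonzero for $q=x^i\Gamma_i$ on the unit sphere $S^{2j}$, where the $\Gamma_i$
are gamma matrices of size $N=2^j$. This is the boundary condition for
Ho\v{r}ava's soliton of codimension $2j+1$ \cite{Horava}.

Suppose the cycle bounds a chain $C$ of tachyon vacua. We first show that
\begin{equation}
\int_C\Tr_\V[\omega^{2j+1}]=0,\label{eq:C}
\end{equation}
using the triangle formula for Chern-Simons forms \cite{MSZ}. On the product of
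$C$ with the triangle $s_1,s_2\geq0$, $s_1+s_2\leq1$, let $\mathcal{F}$ be the
curvature of the connection $\chi=s_1\nu+s_2\omega$. The form
$\Tr_\V[\mathcal{F}^{j+1}]$ is closed, so its integral over the boundary of the
product is zero. The boundary has four parts:
\begin{itemize}
\item Over $\d C$ the field $\Psi$ is constant by \eq{Psi}, so $\nu=0$. The form
contains no $ds_1$ and contributes nothing.
\item On the edge $s_2=0$ the curvature is small, so the trace vanishes.
\item On the edge $s_1+s_2=1$ we have $Q_\Psi\chi=d\Psi$ by \eq{nu}. Taking the
exterior derivative gives $Q_\Psi\mathcal{F}=0$, so the trace vanishes again.
\item The edge $s_1=0$ contributes $(j+1)\int_0^1ds\,(s^2-s)^j$ times the
integral in \eq{C}.
\end{itemize}
The last coefficient is nonzero, and \eq{C} follows.

The same cycle also bounds a chain $C'$ of off-shell fields. Note that
$g(q)=\Pi g_++(1-\Pi)g_-$. Let $h(t)=\Gamma(t)g_-^{-1}$, which runs from $1$ to
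$\Lambda$ on a single brane, and take $C'$ to be the family
$\big(1+\Pi(h(t)-1)\big)g_-$. The constant factor $g_-$ drops out of the trace.
Omitting it,
\begin{equation}
\omega=\Pi\,h^{-1}\dot h\,dt+(1-h^{-1})\Pi\,d\Pi+(h-1)(1-\Pi)d\Pi.
\end{equation}
The sum of the last two terms squares to $(h-2+h^{-1})(d\Pi)^2$. Therefore
\begin{equation}
\int_{C'}\Tr_\V[\omega^{2j+1}]=(2j+1)\int_\Sigma\tr\big(\Pi(d\Pi)^{2j}\big)
\int dt\,\Tr_\V\big[h^{-1}\dot h\,(h-2+h^{-1})^j\big].
\end{equation}
Expand the last factor in powers $h^l$. A term with $l\neq0$ integrates to
$\Tr_\V[\Lambda^l-1]/l$. This is zero, because $Q(-\gamma^{-2}c)=1$ makes the
$Q$-closed field $\Lambda^l-1$ exact. The term with $l=0$ gives
$(-1)^j\binom{2j}jW(\Lambda)$. Since $W(\Lambda)=1$,
\begin{equation}
\int_{C'}\Tr_\V[\omega^{2j+1}]=(-1)^j\frac{(2j+1)!}{(j!)^2}
\int_\Sigma\tr\big(\Pi(d\Pi)^{2j}\big)\neq0.
\end{equation}
Together with \eq{C}, this contradicts property (ii) on the cycle $C-C'$. The
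claim is proved.

\section{Conclusion}

We have found explicit real tachyon vacua in the Berkovits theory, and shown
that their gauge orbit has the topology needed to support BPS D-branes of odd
codimension. The RR coupling plays the role of a Chern-Simons number. It is
unchanged by gauge transformations connected to the identity, it is half-integer
at the tachyon vacuum of a single brane, and it shifts by one unit of D-brane
charge under $\Lambda$.

Several questions remain. We have determined the charge of a kink from its
asymptotics, but we have not constructed the kink. We have not shown that vacua
with equal $W$ are connected, and our methods do not detect torsion. We have no
closed form for $\ln g$ for the real solutions, and they do not remove the
logarithmic divergence of $g^{-1}\eta g$ noted in \cite{Erler}. The sequence
$g^{(n)}$ also suggests that a single non-BPS brane supports kinks of arbitrary
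charge. A superstring version of the solution of \cite{EM,EMN} would be a
natural place to look for them.

\appendix

\section{Correlators}
\label{app:corr}

The vertex operator is
\begin{equation}
\V\propto\sigma_1\otimes c\bar c\,e^{-\phi/2}e^{-\bar\phi/2}\,
S\,\Gamma^{0\cdots p}\bar S,
\end{equation}
where $S,\bar S$ are spin fields. The internal Chan-Paton factor $\sigma_1$
accompanies RR insertions on a non-BPS brane \cite{SenNonBPS}. Map the cylinder
of circumference $L$ to the disk by $w=e^{2\pi iz/L}$. After doubling, $\V$
places one factor of $ce^{-\phi/2}S$ at $w=0$ and another at $w=\infty$. For
fields in $\A$ the matter correlator is a constant.

The operators $\gamma=\eta e^\phi$ and $\gamma^{-1}=e^{-\phi}\xi$ have no net
contractions with each other, since the $\phi$ and $\eta\xi$ contributions
cancel. Contracting $\gamma^{\pm1}(w)$ with $e^{-\phi/2}(0)$ gives $w^{\pm1/2}$.
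The conformal factor is $(2\pi iw/L)^{\mp1/2}$, so the dependence on $w$ drops
out. Charge conservation requires one more $\gamma^{-1}$ than $\gamma$. The
superghost correlator is thus proportional to $L^{-1/2}$ and independent of all
positions.

In the $bc$ sector we can use $[B,c]=1$ and $B^2=0$ to leave at most one $B$.
Only two correlators can then be nonzero:
\begin{equation}
\langle c(z)\rangle\propto L,\qquad
\langle c(z_1)c(z_2)B\rangle\propto
L\int_0^\infty\frac{(w_1-w_2)\,dw}{(w-w_1)(w-w_2)}\propto z_1-z_2.\label{eq:bc}
\end{equation}
Both are at most linear in each position. So $\Tr_\V$ vanishes on any field
containing $\d\gamma$ or $\d^2c$, and it descends to the reduced algebra. We also
learn that
\begin{equation}
\Tr_\V[\zeta\Omega^L]=\kappa\sqrt L\label{eq:kappa}
\end{equation}
on a single brane, for some constant $\kappa$.

We can check the sign in the cyclicity relation directly. All insertions are
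periodic around the cylinder. In a nonzero trace $\Tr_\V[XY]$ the worldsheet
operators have odd total Grassmann parity, so exchanging them produces no sign.
The factor $\sigma_1$ anticommutes with the internal Chan-Paton factors of
$B,c,\gamma^{\pm1}$. This supplies the required sign for odd ghost number.

At total width $L$, a reduced field of ghost number zero is
$e^{-Lk}(Y_0+vY_1)$, with constant matrices $Y_0,Y_1$. By cyclicity its trace is
a linear combination of $\tr Y_0$ and $\tr Y_1$. The first does not appear,
because $e^{-Lk}\simeq\Omega^L(1+L\,\d c\,B)$ is small. The coefficient of the
second follows from \eq{kappa} and
$\zeta\Omega^L\simeq e^{-Lk}(-e_{21}+2Lv\,e_{22})$:
\begin{equation}
\Tr_\V\big[e^{-Lk}(Y_0+vY_1)\big]=\frac\kappa{2\sqrt L}\tr Y_1
=\frac\kappa{\sqrt\pi}\int_0^\infty du\,e^{-Lu^2}\tr Y_1.
\end{equation}
By superposition this computes $\Tr_\V[X\Omega^\delta]$ for any $X\in\A$ and
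$\delta>0$. Identity-like terms are defined by the limit $\delta\to0$. The part
of $\Omega^\delta$ proportional to $v$ contributes a multiple of
$\delta\int du\,e^{-\delta u^2}\tr(X_0)_{21}$, which tends to zero by \eq{reg}.
The rest converges by dominated convergence. With $\kappa=1/\sqrt\pi$, derived
below, we obtain \eq{trace}.

A special case is
\begin{equation}
\Tr_\V[cBV\Omega^L]=\frac1{2\sqrt{\pi L}},\label{eq:cBV}
\end{equation}
for any position of $V$ in the wedge. It also follows by differentiating the
second correlator in \eq{bc}. As a check of BRST invariance,
$\Tr_\V[Q(\zeta B\Omega^L)]=\frac\kappa{2\sqrt L}-\d_L(\kappa\sqrt L)=0$.

\section{Unit of Charge}
\label{app:norm}

We fix $\kappa$ by computing the RR source $w(x)$ of an on-shell tachyon in two
ways. Take $\Phi=T(X)\zeta(0)|0\rangle$, where $T=\tau\cos(X/\sqrt2)$ and $X$ is
a worldvolume coordinate, and work to first order in $\tau$. The RR field is kept
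on shell by giving it imaginary transverse momentum. The cases $p=0$ and $p=9$
are related to the others by T-duality.

The first way uses $\Tr_\V[\Phi]$. The correlator differs from \eq{kappa} only by
plane waves. A boundary plane wave of weight $\frac12$ contributes $1$ on the unit
disk, and hence $\sqrt{2\pi/L}$ on the cylinder. So
\begin{equation}
w(x)=\kappa\sqrt{2\pi}\,T(x).\label{eq:w1}
\end{equation}

The second way uses Sen's exact solution of this marginal deformation
\cite{SenNonBPS,SenTime,SenRev}. The coefficient of $c$ in $Q\Phi$ is the
boundary interaction $G_{-1/2}T$. The convention $Qc=c\d c-\gamma^2$ corresponds
to $G_{-1/2}^2=L_{-1}$, so $G_{-1/2}T$ has the same squared norm as $T$, namely
$\tau^2/2$. The operators $\sqrt2\cos(X/\sqrt2)$ and $\sqrt2\sin(X/\sqrt2)$,
together with the superpartner of $X$, form three free fermions. The interaction
is $\tau/\sqrt2$ times the unit normalized current that rotates the last two into
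each other. Integrated around the boundary, it rotates the left movers relative
to the right movers by the angle
\begin{equation}
\vartheta=2\pi\cdot\frac\tau{\sqrt2}.
\end{equation}
The Ramond states of lowest weight, with momentum $\pm1/\sqrt2$, form a doublet
under these rotations. The first Fourier mode of the RR source is therefore
proportional to $\sin\frac\vartheta2$. At $\vartheta=\pi$ the background is an
alternating array of BPS D$(p-1)$-branes and antibranes at the zeros of $T$. In
our units its source is a square wave with values $\pm\frac12$, whose first
Fourier mode is $\frac2\pi\cos(x/\sqrt2)$. For general $\vartheta$ this mode is
\begin{equation}
\frac2\pi\sin\frac\vartheta2\,\cos\frac x{\sqrt2}=\sqrt2\,T(x)+O(\tau^3).
\end{equation}
Comparing with \eq{w1} gives
\begin{equation}
\kappa=\frac1{\sqrt\pi},
\end{equation}
up to a sign which is a choice of orientation.

\end{document}
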